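\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Surj}{Surj}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Bivariant stable cohomology of $\Aut(F_n)$]{A short computation of the stable cohomology of $\Aut(F_n)$ with bivariant twisted coefficients}
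\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lindell's theorem on the stable cohomology of $\Aut(F_n)$ with coefficients in mixed tensor powers of $H_1(F_n;\bQ)$ and its dual. The original reduction to the covariant case uses $3$-manifolds and complexes of spheres and arcs. Ours uses only Nielsen transformations and elementary homological algebra.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Write $F_n=\langle x_1,\dots,x_n\rangle$ for the free group of rank $n$. The group $\Aut(F_n)$ acts on $H(n):=H_1(F_n;\bQ)$, on its dual $H^\vee(n):=\Hom(F_n,\bQ)$, and hence on the \emph{bivariant} coefficients
\[
K^{p,q}(n):=H(n)^{\otimes p}\otimes H^\vee(n)^{\otimes q},\qquad p,q\ge 0.
\]
Permuting tensor factors gives a commuting action of $\Sigma_p\times\Sigma_q$.

By work of Randal-Williams and Wahl \cite{RWW17}, the cohomology of $\Aut(F_n)$ with these coefficients is independent of $n$ in a range of degrees. Galatius \cite{Gal11} found its stable value for $p=q=0$. The case $p=0$ is due to Djament and Vespa \cite{DV15} and to Randal-Williams \cite{RW18}. The case $q=0$ is due to Randal-Williams \cite{RW18} and to Djament \cite{Dja19} and Vespa \cite{Ves18}. The general case was conjectured by Djament \cite{Dja19} and settled by Lindell \cite{Lin22}.

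To state it, let $\cP_{p,q}$ be the $\bQ$-vector space whose basis elements are the partitions of $\{1,\dots,p\}$ in which $q$ distinct parts carry the labels $1,\dots,q$, any other parts being unlabeled. It is a permutation representation of $\Sigma_p\times\Sigma_q$. Let $\sgn_k$ be the sign representation of $\Sigma_k$.

\begin{mainthm}[Lindell]\label{thm:A}
Let $p,q\ge0$ and $2i\le n-p-q-3$. As a representation of $\Sigma_p\times\Sigma_q$,
\[
H^i\big(\Aut(F_n);K^{p,q}(n)\big)\cong
\begin{cases}
\cP_{p,q}\otimes\sgn_p\otimes\sgn_q&\text{if }i=p-q,\\
0&\text{otherwise.}
\end{cases}
\]
\end{mainthm}

\noindent We give a new proof. Like Lindell, we start from two earlier results, the stable range and the case $q=0$, which are stated in Section~\ref{sec:inputs}. Beyond these we use only textbook facts about group homology.

\subsection{Relation to earlier work}

\subsubsection{Lindell's proof}
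The plan of computing the homology of $F_n^{\times q}\rtimes\Aut(F_n)$ in two ways is taken from \cite{Lin22}, as are the coefficient modules and the two spectral sequences used to do so. The main difficulty in that plan is to compare this group with $\Aut(F_n)$. In \cite[Section 5]{Lin22} this is done by proving two new twisted stability theorems. These require monoidal groupoids of $3$-manifolds, the connectivity of the Hatcher--Wahl complexes of spheres and arcs \cite{HW10}, and degree estimates for coefficient systems. We replace all of this by three short lemmas. We also avoid the degeneration argument and the final induction of \cite[Section 4]{Lin22}, by applying a single idempotent to both spectral sequences.

\subsubsection{Sources of the method}
Comparing different stabilization maps in order to remove marked points is an idea of Hatcher, Vogtmann and Wahl \cite{HV04,HVW06}. The use of fresh free generators in place of a connectivity theorem is inspired by \cite{DV15}. Combining dimension shifting with an alternating sum that vanishes on polynomial coefficients is the mechanism of Scorichenko's vanishing criterion; see \cite{Dja09}, and \cite[Section 5]{Dja19} for a version for free groups. Our idempotent is the usual projection onto a top cross-effect. No result from these sources is needed in the proof.

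\subsection{Overview of the paper}
Section~\ref{sec:prel} records the two quoted results and translates the problem into stable homology. Section~\ref{sec:groups} introduces a group $A=F_\infty^{\times q}\rtimes\Aut(F_\infty)$, an $A$-module $W$ and an idempotent $\varepsilon$. The proof then has two parts.
\begin{enumerate}[I.]
\item We show that $H_*(A;W^{\otimes p})$ is the stable homology of $\Aut(F_n)$ with coefficients in $H^\vee(n)^{\otimes p}$. An alternating sum of stabilization maps turns out to be nilpotent, although all of its terms except the standard stabilization factor through $\Aut(F_n)$. The statement is Theorem~\ref{thm:comparison}, and the proof is in Section~\ref{sec:comparison}.
\item We apply $\varepsilon$ to two spectral sequences with the same abutment. One leaves the labeled partitions, and the other leaves the bivariant homology. This is Section~\ref{sec:proof}.
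\end{enumerate}

\section{Preliminaries}\label{sec:prel}

\subsection{Conventions}
All modules are left modules over rational group algebras. A \emph{map of pairs} $(\Gamma,M)\to(\Gamma',M')$ consists of a homomorphism $f\colon\Gamma\to\Gamma'$ and a linear map $g\colon M\to M'$ with $g(\gamma v)=f(\gamma)g(v)$. It induces a map on homology, which for fixed $f$ is additive in $g$. For $c\in\Gamma$, the map of pairs $(\gamma\mapsto c^{-1}\gamma c,\ v\mapsto c^{-1}v)$ induces the identity on $H_*(\Gamma;M)$ \cite[III.8]{Bro82}.

Put $G_n:=\Aut(F_n)$. To \emph{stabilize} from $n$ to $n+1$, we extend automorphisms by fixing $x_{n+1}$, use the inclusion $H(n)\subset H(n+1)$, and extend homomorphisms to $\bQ$ by sending $x_{n+1}$ to $0$. We drop $n$ from the notation to indicate the colimit over $n$, as in $F$, $G$, $H$ and $H^\vee$. Homology commutes with these colimits.

\subsection{Two known results}\label{sec:inputs}
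Let $L^{p,q}(n):=H^\vee(n)^{\otimes p}\otimes H(n)^{\otimes q}$, the dual of $K^{p,q}(n)$. These modules form a split coefficient system of degree $p+q$. The stability theorem of \cite{RWW17} therefore gives the following; see \cite[Theorem 3.2]{RW18} and the discussion after it.

\begin{theorem}\label{thm:range}
Stabilization $H_i(G_n;L^{p,q}(n))\to H_i(G_{n+1};L^{p,q}(n+1))$ is an isomorphism for $2i\le n-p-q-3$.
\end{theorem}

\begin{theorem}[{\cite[Theorem A(ii)]{RW18}}]\label{thm:covariant}
For $2i\le n-k-3$, the $\Sigma_k$-representation $H^i(G_n;H(n)^{\otimes k})$ is isomorphic to $\cP_{k,0}\otimes\sgn_k$ if $i=k$, and is zero otherwise.
\end{theorem}

\noindent Over a field, cohomology with dual coefficients is dual to homology. So Theorem~\ref{thm:range} gives a $\Sigma_p\times\Sigma_q$-equivariant isomorphism
\begin{equation}\label{eq:duality}
H^i\big(G_n;K^{p,q}(n)\big)\cong\Hom_\bQ\big(H_i(G;L^{p,q}),\bQ\big)\qquad\text{for }2i\le n-p-q-3.
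\end{equation}
Permutation and sign representations are self-dual. Hence Theorem~\ref{thm:covariant} says that
\begin{equation}\label{eq:covariant}
H_i\big(G;(H^\vee)^{\otimes k}\big)\cong
\begin{cases}
\cP_{k,0}\otimes\sgn_k&\text{if }i=k,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Labeled partitions}
Let $\Surj(k,q)$ be the set of surjections $\{1,\dots,k\}\to\{1,\dots,q\}$. A basis element of $\cP_{p,q}$ amounts to a subset $S\subseteq\{1,\dots,p\}$ (the union of the labeled parts), a surjection $S\to\{1,\dots,q\}$, and a partition of the complement of $S$. Thus, as $\Sigma_p\times\Sigma_q$-representations,
\begin{equation}\label{eq:partitions}
\cP_{p,q}\cong\bigoplus_{k=0}^p\Ind_{\Sigma_k\times\Sigma_{p-k}}^{\Sigma_p}\big(\bQ[\Surj(k,q)]\otimes\cP_{p-k,0}\big).
\end{equation}

\section{Automorphism groups with marked points}\label{sec:groups}

\subsection{The groups and their coefficients}
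From now on we fix $q$, and let $T$ be the free group on letters $t_1,\dots,t_q$.

\begin{definition}
For $y\in F_n^{\times q}$ and $\phi\in G_n$, let $(y,\phi)$ be the automorphism of $F_n*T$ that restricts to $\phi$ on $F_n$ and sends each $t_j$ to $t_jy_j$. These automorphisms form a group $A_n=F_n^{\times q}\rtimes G_n$. It acts on
\[
W(n):=\Hom(F_n*T,\bQ)\qquad\text{by}\qquad\gamma\cdot\lambda=\lambda\circ\gamma^{-1}.
\]
\end{definition}

\noindent In \cite{Lin22} the group $A_n$ is called $A_n^{q+1}$, and is viewed as the mapping class group of a graph with $q+1$ marked points. We stabilize $A_n$ and $W(n)$ as before, and write $A$ and $W$ for the colimits.

As a vector space, $W=H^\vee\oplus Q$. Here $H^\vee$ consists of the elements vanishing on $T$, and $Q$ has the basis $\tau_1,\dots,\tau_q$ dual to $t_1,\dots,t_q$. In these terms the action is
\begin{equation}\label{eq:action}
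(y,\phi)\cdot(v,w)=\Big(\phi v,\ w-\sum_{j=1}^q(\phi v)(y_j)\,\tau_j\Big).
\end{equation}
So there is an exact sequence of $A$-modules
\begin{equation}\label{eq:extension}
0\to Q\to W\to H^\vee\to0,
\end{equation}
in which $A$ acts trivially on $Q$ and through $G$ on $H^\vee$. The inclusions $G\subseteq A$ (where $y=1$) and $H^\vee\subseteq W$ form a map of pairs $\iota\colon(G,H^\vee)\to(A,W)$.

\begin{theorem}\label{thm:comparison}
For every $p\ge0$, the map $\iota_*\colon H_*(G;(H^\vee)^{\otimes p})\to H_*(A;W^{\otimes p})$ is an isomorphism.
\end{theorem}

\noindent This is the stable, homological form of the comparison in \cite[Section 3]{Lin22}. We prove it from scratch in Section~\ref{sec:comparison}.

\subsection{An idempotent}
By \eqref{eq:action}, the following are maps from the pair $(A,W)$ to itself. The group $\Sigma_q$ acts by permuting the coordinates $y_j$ and the vectors $\tau_j$ simultaneously. For $1\le j\le q$, the map $e_j$ replaces $y_j$ by $1$ and sends $\tau_j$ to $0$, leaving the other coordinates and basis vectors unchanged. All of these maps preserve $Q$ and are the identity on $G$ and on $H^\vee$.

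The $e_j$ are commuting idempotents, and $\Sigma_q$ permutes them by conjugation. On the homology groups and spectral sequences below, the operator
\[
\varepsilon:=(1-e_1)\cdots(1-e_q)
\]
is therefore an idempotent commuting with $\Sigma_p\times\Sigma_q$. Taking the image of an idempotent is exact, so applying $\varepsilon$ to such a spectral sequence gives another one, converging to the image of $\varepsilon$ on the abutment.

\begin{corollary}\label{cor:W}
The homology $H_*(A;W^{\otimes k})$ is concentrated in degree $k$, where it is isomorphic to $\cP_{k,0}\otimes\sgn_k$. Each $e_j$ and each $\sigma\in\Sigma_q$ acts on it as the identity.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:comparison} with \eqref{eq:covariant} and the identities $e_j\circ\iota=\iota=\sigma\circ\iota$.
\end{proof}

\section{Stable cohomology with bivariant twisted coefficients}\label{sec:proof}

\noindent We compute the $\Sigma_p\times\Sigma_q$-representation $\varepsilon H_*(A;(H^\vee)^{\otimes p})$ in two ways.

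\subsection{Step 1: Resolving the coefficients}

\begin{lemma}\label{lem:first}
The representation $\varepsilon H_i(A;(H^\vee)^{\otimes p})$ is isomorphic to $\cP_{p,q}\otimes\sgn_p$ if $i=p$, and is zero otherwise.
\end{lemma}

\begin{proof}
Let $C$ be the complex $Q\to W$, with $Q$ in degree $1$ and $W$ in degree $0$. By \eqref{eq:extension} and the K\"unneth theorem, $C^{\otimes p}$ is a resolution of $(H^\vee)^{\otimes p}$. With the Koszul sign rule for the action of $\Sigma_p$, its term in degree $k$ is
\[
\Ind_{\Sigma_k\times\Sigma_{p-k}}^{\Sigma_p}\big((Q^{\otimes k}\otimes\sgn_k)\otimes W^{\otimes(p-k)}\big).
\]
Since $A$ acts trivially on $Q$, the hyperhomology spectral sequence \cite[VII.5]{Bro82} reads
\[
E^1_{k,l}=\Ind_{\Sigma_k\times\Sigma_{p-k}}^{\Sigma_p}\big((Q^{\otimes k}\otimes\sgn_k)\otimes H_l(A;W^{\otimes(p-k)})\big)\ \Longrightarrow\ H_{k+l}\big(A;(H^\vee)^{\otimes p}\big).
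\]
By Corollary~\ref{cor:W}, it is concentrated in total degree $p$ and so has no differentials. By the same corollary, the $e_j$ and $\Sigma_q$ act on $E^1_{k,p-k}$ only through $Q^{\otimes k}$.

The space $Q^{\otimes k}$ has the basis $\tau_{f(1)}\otimes\dots\otimes\tau_{f(k)}$, indexed by functions $f\colon\{1,\dots,k\}\to\{1,\dots,q\}$. The operator $1-e_j$ fixes such a vector if $j$ is a value of $f$, and kills it otherwise. Hence $\varepsilon Q^{\otimes k}=\bQ[\Surj(k,q)]$. As $\sgn_k\otimes\sgn_{p-k}$ is the restriction of $\sgn_p$, we obtain
\[
\varepsilon E^1_{k,p-k}\cong\Ind_{\Sigma_k\times\Sigma_{p-k}}^{\Sigma_p}\big(\bQ[\Surj(k,q)]\otimes\cP_{p-k,0}\big)\otimes\sgn_p.
\]
Rational representations of $\Sigma_p\times\Sigma_q$ are semisimple, so $\varepsilon H_p(A;(H^\vee)^{\otimes p})$ is the direct sum of these terms. Now apply \eqref{eq:partitions}.
\end{proof}

\subsection{Step 2: Projecting to $\Aut(F_n)$}

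\begin{lemma}\label{lem:second}
For all $i$, we have $\varepsilon H_i(A;(H^\vee)^{\otimes p})\cong H_{i-q}(G;L^{p,q})\otimes\sgn_q$.
\end{lemma}

\begin{proof}
The normal subgroup $F^{\times q}$ of $A$ acts trivially on $H^\vee$, so its Hochschild--Serre spectral sequence is
\[
E^2_{k,l}=H_k\big(G;(H^\vee)^{\otimes p}\otimes H_l(F^{\times q};\bQ)\big)\ \Longrightarrow\ H_{k+l}\big(A;(H^\vee)^{\otimes p}\big).
\]
The $e_j$ and $\Sigma_q$ act on $E^2$ only through $H_*(F^{\times q};\bQ)=H_*(F;\bQ)^{\otimes q}$. Since $F$ is free, $H_*(F;\bQ)$ is $\bQ$ in degree $0$ and $H$ in degree $1$, and $1-e_j$ projects the $j$th tensor factor onto $H$. Thus $\varepsilon$ is the projection onto $H_q(F^{\times q};\bQ)=H^{\otimes q}\otimes\sgn_q$, where the sign again comes from the Koszul rule. So $\varepsilon E^2$ consists of the single row $l=q$, and $\varepsilon E^2_{k,q}=H_k(G;L^{p,q})\otimes\sgn_q$.
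\end{proof}

\subsection{Step 3: Proof of Theorem \ref{thm:A}}
By Lemmas~\ref{lem:first} and~\ref{lem:second}, $H_i(G;L^{p,q})$ is isomorphic to $\cP_{p,q}\otimes\sgn_p\otimes\sgn_q$ if $i+q=p$, and is zero otherwise. This representation is self-dual, so \eqref{eq:duality} gives the theorem in the stated range.\qed

\section{Proof of the comparison theorem}\label{sec:comparison}

\noindent It remains to prove Theorem~\ref{thm:comparison}. We fix $p$ as well as $q$.

\subsection{A family of stabilization maps}
Put $m=(p+1)q$. When passing from $F_n$ to $F_{n+m}$, we name the new generators $u_{a,j}$, with $0\le a\le p$ and $1\le j\le q$. For each subset $I\subseteq\{0,\dots,p\}$ we define
\[
\theta_I\colon A_n\to A_{n+m}\qquad\text{and}\qquad r_I\colon F_{n+m}*T\to F_n*T.
\]
For $\gamma=(y,\phi)$, the automorphism $\theta_I(\gamma)$ agrees with $\gamma$ on $F_n*T$. The homomorphism $r_I$ is the identity on $F_n*T$. On the new generators,
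\[
\theta_I(\gamma)(u_{a,j})=\begin{cases}u_{a,j}\,y_j&\text{if }a\in I,\\ u_{a,j}&\text{if }a\notin I,\end{cases}
\qquad\qquad
r_I(u_{a,j})=\begin{cases}t_j&\text{if }a\in I,\\ 1&\text{if }a\notin I.\end{cases}
\]
In other words, $u_{a,j}$ behaves as a copy of $t_j$ when $a\in I$. Checking on generators shows that $\theta_I$ is a homomorphism and that $r_I\circ\theta_I(\gamma)=\gamma\circ r_I$. Hence $\theta_I$ and $r_I^*\colon\lambda\mapsto\lambda\circ r_I$ form a map of pairs $(A_n,W(n))\to(A_{n+m},W(n+m))$, and we get
\[
\theta_{I*}\colon H_*\big(A_n;W(n)^{\otimes p}\big)\to H_*\big(A_{n+m};W(n+m)^{\otimes p}\big).
\]
For $I=\varnothing$ this is the standard stabilization, applied $m$ times.

\begin{lemma}\label{lem:factor}
If $I\ne\varnothing$, then $\theta_{I*}$ factors through the map
\[
\iota_*\colon H_*\big(G_{n+m};H^\vee(n+m)^{\otimes p}\big)\to H_*\big(A_{n+m};W(n+m)^{\otimes p}\big).
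\]
\end{lemma}

\begin{proof}
Choose $a\in I$. Let $c\in A_{n+m}$ be the identity on $F_{n+m}$ and send each $t_j$ to $t_ju_{a,j}^{-1}$. The elements $t_ju_{a,j}^{-1}$ are fixed by every $\theta_I(\gamma)$ and are killed by $r_I$. Therefore $c^{-1}\theta_I(\gamma)c$ fixes each $t_j$, so it lies in $G_{n+m}$. Likewise $c^{-1}\cdot r_I^*\lambda=\lambda\circ r_I\circ c$ vanishes on $T$, so it lies in $H^\vee(n+m)$. Thus the map of pairs factors through $\iota$ after conjugation by $c$, which induces the identity on homology.
\end{proof}

\subsection{The alternating sum is nilpotent}
The group $A_n$ acts transitively on the set
\[
X_n:=t_1F_n\times\dots\times t_qF_n\subseteq(F_n*T)^{\times q},
\]
and the stabilizer of $t:=(t_1,\dots,t_q)$ is $G_n$. Let $J(n)$ be the kernel of the augmentation $\bQ[X_n]\to\bQ$, and put $M_k(n):=J(n)^{\otimes k}\otimes W(n)^{\otimes p}$ for $k\ge0$. We have exact sequences of $A_n$-modules
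\begin{equation}\label{eq:shift}
0\to M_{k+1}(n)\to\bQ[X_n]\otimes M_k(n)\to M_k(n)\to0.
\end{equation}
Since $\theta_I(\gamma)$ extends $\gamma$, the inclusion $X_n\subseteq X_{n+m}$ is equivariant along every $\theta_I$. Together with $(r_I^*)^{\otimes p}$, it maps \eqref{eq:shift} to the corresponding sequence for $n+m$. We write $\theta_{I*}$ for all of the induced maps on homology, and set
\[
D:=\sum_{I\subseteq\{0,\dots,p\}}(-1)^{|I|}\,\theta_{I*}.
\]
This operator raises $n$ by $m$, and it commutes with the maps in the long exact homology sequences of \eqref{eq:shift}.

\begin{lemma}\label{lem:induced}
For all $n$ and $k$, the operator $D$ vanishes on $H_*(A_n;\bQ[X_n]\otimes M_k(n))$.
\end{lemma}

\begin{proof}
By Shapiro's lemma \cite[III.6]{Bro82}, the inclusion $G_n\subseteq A_n$ and the map $v\mapsto t\otimes v$ induce an isomorphism
\[
H_*\big(G_n;M_k(n)\big)\xrightarrow{\ \cong\ }H_*\big(A_n;\bQ[X_n]\otimes M_k(n)\big).
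\]
The homomorphisms $\theta_I$ all agree on $G_n$, because there $y=1$. The maps on $X_n$ and $J(n)$ do not depend on $I$ either. By additivity in the coefficient map, it suffices to show that
\[
\sum_I(-1)^{|I|}(r_I^*)^{\otimes p}=0.
\]
We have $r_I^*=r_\varnothing^*+\sum_{a\in I}d_a$, where $d_a(\lambda)$ takes the value $\lambda(t_j)$ on $u_{a,j}$ for each $j$ and vanishes on all other generators. Expand the $p$th tensor powers. Each resulting monomial involves the maps $d_a$ for a set $B$ of at most $p$ indices $a$, and its total coefficient is $\sum_{I\supseteq B}(-1)^{|I|}$. This is zero, because $B$ is a proper subset of $\{0,\dots,p\}$.
\end{proof}

\begin{lemma}\label{lem:nilpotent}
For all $n$, $k$ and $i$, the iterate $D^{i+1}$ vanishes on $H_i(A_n;M_k(n))$.
\end{lemma}

\begin{proof}
We use induction on $i$, for all $n$ and $k$ at once. The case $i=-1$ is trivial. Let $z\in H_i(A_n;M_k(n))$, and let $\partial$ be the connecting map of \eqref{eq:shift}. Then $\partial z\in H_{i-1}(A_n;M_{k+1}(n))$, so $\partial D^iz=D^i\partial z=0$ by induction. Hence $D^iz$ lifts to $H_i(A_N;\bQ[X_N]\otimes M_k(N))$, where $N=n+im$. By Lemma~\ref{lem:induced}, $D$ kills this lift, and therefore it kills $D^iz$.
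\end{proof}

\subsection{Proof of Theorem \ref{thm:comparison}}
We first prove surjectivity. For $z\in H_i(A_n;W(n)^{\otimes p})$, let $[z]$ be its image in the cokernel of
\[
\iota_*\colon H_i\big(G;(H^\vee)^{\otimes p}\big)\to H_i\big(A;W^{\otimes p}\big).
\]
Every element of the cokernel has this form for some $n$. We have $[\theta_{\varnothing*}z]=[z]$, while $[\theta_{I*}z]=0$ for $I\neq\varnothing$ by Lemma~\ref{lem:factor}. So $[Dz]=[z]$ for every $n$ and $z$. Lemma~\ref{lem:nilpotent} with $k=0$ now gives $[z]=[D^{i+1}z]=0$.

For injectivity, rename $t_j$ as $x_{n+j}$. This makes $A_n$ a subgroup of $G_{n+q}$ and identifies $W(n)$ with $H^\vee(n+q)$. The composite
\[
\big(G_n,H^\vee(n)\big)\xrightarrow{\ \iota\ }\big(A_n,W(n)\big)\longrightarrow\big(G_{n+q},H^\vee(n+q)\big)
\]
is the standard stabilization, applied $q$ times. A stable class in the kernel of $\iota_*$ has a representative that is killed by $\iota_*$ at some finite stage $n$. That representative vanishes after $q$ stabilizations, so the stable class is zero.\qed

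\begin{remark}
This section uses neither homological stability nor the fact that $\bQ$ is a field, so Theorem~\ref{thm:comparison} also holds over $\bZ$. For $p=0$ it then gives an algebraic proof that $A_n$ and $\Aut(F_n)$ have the same stable integral homology, a result of Hatcher, Vogtmann and Wahl \cite{HV04,HVW06}.
\end{remark}

\end{document}
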